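\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\HH}{\mathbb H}
\newcommand{\II}{\mathbb I}
\newcommand{\PP}{\mathbb P}

\title{The number of $C_4$-free graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yang recently settled a problem of Erd\H{o}s by showing that there are
$2^{(1/2+o(1))n^{3/2}}$ $C_4$-free graphs on $n$ labeled vertices. We give a
short self-contained proof, which also saves a power of $n$ in the error term.
No hypergraph container theorem is used. The container comes from one extremal
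choice involving entropy, and a greedy partition of its neighborhoods encodes
its $C_4$-free subgraphs as matchings.
\end{abstract}

\section{Introduction}\label{sec:intro}

Call a graph \emph{$H$-free} if none of its subgraphs is isomorphic to $H$, and
write $\ex(n,H)$ for the largest size of such a graph on $[n]=\{1,\dots,n\}$.
Deleting edges from one extremal example in all possible ways produces
$2^{\ex(n,H)}$ different $H$-free graphs. A basic problem is to decide how far
this is from the total.

If $H$ is not bipartite, the total is $2^{(1+o(1))\ex(n,H)}$. This is due to
Erd\H{o}s, Kleitman and Rothschild~\cite{EKR} for cliques and to Erd\H{o}s,
Frankl and R\"odl~\cite{EFR} in general. In the bipartite case even the order
of the exponent is hard to find. Upper bounds of the expected order were
obtained by Kleitman and Winston~\cite{KW} for $C_4$, by Balogh and
Samotij~\cite{BS} for $K_{s,t}$, and by Morris and Saxton~\cite{MS} for even
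cycles, the last by means of hypergraph containers~\cite{BMS,ST}. Morris and
Saxton also disproved the formula $2^{(1+o(1))\ex(n,H)}$ for $H=C_6$.

For the four-cycle one has
$\ex(n,C_4)=(\frac12+o(1))n^{3/2}$~\cite{Brown,ERS,KST}, whereas the exponent
in~\cite{KW} is about $1.082\,n^{3/2}$. Erd\H{o}s asked whether the gap can be
closed in favor of the lower bound, and Yang~\cite{Y1} proved that it can. His
proof uses the main theorems of~\cite{KW} and~\cite{MS}, two rounds of edge
deletions, and an iteration of the container theorem of~\cite{ST}. A second
proof~\cite{Y2}, which extends to $K_{s,t}$, relies on container theorems
from~\cite{MS} and from Campos and Samotij~\cite{CS}. We prove Yang's theorem
without these tools, and with an explicit error term.

\begin{theorem}\label{thm:main}
There are at most $2^{\frac12n^{3/2}+O(n^{1.499}\log n)}$ $C_4$-free graphs on
$[n]$. Consequently, their number is
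\[
 2^{(1/2+o(1))n^{3/2}}=2^{(1+o(1))\ex(n,C_4)}.
\]
\end{theorem}

The upper bound uses only standard properties of entropy. From~\cite{Y1} we
keep the plan of setting aside pairs of large codegree and splitting vertices
to obtain a matching problem, as well as an inequality for the number of
matchings. The simplification comes from three changes. First, the container
is read off from a random $C_4$-free graph whose neighborhoods are almost
pairwise independent. This step is a variant of the pinning lemma of
Montanari~\cite{Mon} and of Raghavendra and Tan~\cite{RT}, which is related to
Ahlswede's wringing technique~\cite{Ahl}. Second, neighborhoods are partitioned
into stars, largest degree first, as in the Vitali covering lemma. The required
weighted estimate then becomes a count of paths of length two. Third, in the
proof of the matching inequality, the Cauchy--Schwarz inequality replaces the
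two-variable analysis of~\cite{Y1}.

We pass to sparse graphs and sketch the argument in Section~\ref{sec:prelim}.
The container is found in Section~\ref{sec:container}, and its $C_4$-free
subgraphs are counted in Section~\ref{sec:counting}. The matching inequality
is proved in Section~\ref{sec:matching}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Graphs are simple and are identified with their edge sets. The vertex set is
$[n]$ unless another is specified. We use $N_G(v)$, $d_G(v)$ and $\Delta(G)$
in their usual meanings, and put $N_G(T)=\bigcup_{v\in T}N_G(v)$. The family of
$C_4$-free subgraphs of $G$ is $\cI(G)$, and $M(G)$ counts the matchings of
$G$, the empty one included. Logarithms written $\log$ are binary, implied
constants are absolute, and $n$ is large. We fix the following parameters,
which have not been optimized:
\[
 \Delta=2n^{0.503},\qquad \eta=n^{-0.004},\qquad
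 L=\eta^{-11}=n^{0.044},\qquad \omega=n^{1.499}\log n.
\]

The \emph{diagonal graph} $D(C)$ of a graph $C$ joins two distinct vertices if
they have at least $n^{0.4}$ common neighbors in $C$. A four-cycle $axbya$ of
$C$ is \emph{light} if neither $ab$ nor $xy$ is an edge of $D(C)$.

We write $\HH$ for binary Shannon entropy and
$\II(X;Y)=\HH(X)-\HH(X\mid Y)$ for mutual information. Pinsker's
inequality~\cite[Lemma~11.6.1]{CT} implies that if the events $E$ and $E'$ are
determined by $X$ and by $Y$ respectively, then
\begin{equation}\label{eq:pinsker}
 |\PP(E\cap E')-\PP(E)\PP(E')|\le\sqrt{\II(X;Y)}.
\end{equation}

\subsection{Reduction to sparse graphs}

A crude degree bound is enough for our purposes. We obtain it by the argument
of Kleitman and Winston~\cite{KW}, with a greedy selection in the style of
Sapozhenko~\cite{Sap}; see~\cite{Sam} for a survey.

\begin{lemma}\label{lem:sparse}
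There is a graph $B$ with $\Delta(B)\le\Delta$ and
$|\cI(K_n)|\le2^{O(\omega)}|\cI(B)|$.
\end{lemma}

\begin{proof}
Put $s=\lceil n^{0.499}\rceil$ and $m=n^{0.501}$, and let $G\in\cI(K_n)$. Let
each vertex mark $s$ of its edges, or all of them if it has fewer, and let $S$
be the graph of marked edges. Every edge of $G\setminus S$ lies inside
$U=\{v:d_S(v)\ge s\}$. Let $\Gamma$ be the graph on $U$ joining two vertices if
they have a common neighbor in $S$.

Fix a vertex $b$. Since $G$ is $C_4$-free, $N_{G\setminus S}(b)$ is independent
in $\Gamma$. Choose a maximal set $T_b\subseteq N_{G\setminus S}(b)$ subject to
$|N_\Gamma(T_b)|\ge m|T_b|$. Then $|T_b|\le n/m\le s$. By independence and
maximality,
\[
 N_{G\setminus S}(b)\subseteq A_b:=
 \bigl\{x\in U\setminus N_\Gamma(T_b):
 |N_\Gamma(x)\setminus N_\Gamma(T_b)|<m\bigr\}.
\]
To bound $|A_b|$, put $j_a=|N_S(a)\cap A_b|$ and $J=\sum_aj_a\ge s|A_b|$. The
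graph $\Gamma[A_b]$ has all degrees below $m$, and $S$ is $C_4$-free, so
$\sum_aj_a(j_a-1)\le m|A_b|\le mJ/s$. Hence $J^2\le n\sum_aj_a^2\le nJ(1+m/s)$,
which gives $|A_b|\le(n/s)(1+m/s)\le\Delta$.

Let $B$ join distinct vertices $x,y$ if $x\in A_y$ and $y\in A_x$. Then
$\Delta(B)\le\Delta$ and $G\setminus S\in\cI(B)$. The graph $B$ is determined
by $(S,T_1,\dots,T_n)$, and there are $n^{O(sn)}=2^{O(\omega)}$ such tuples.
The lemma holds for the tuple with the largest $|\cI(B)|$.
\end{proof}

It therefore suffices to prove the following.

\begin{theorem}\label{thm:sparse}
If $\Delta(B)\le\Delta$, then $\log|\cI(B)|\le\frac12n^{3/2}+O(\omega)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:sparse}]
Apply Theorem~\ref{thm:sparse} to the graph of Lemma~\ref{lem:sparse}. The
second assertion follows because $|\cI(K_n)|\ge2^{\ex(n,C_4)}$ and
$\ex(n,C_4)=(\frac12+o(1))n^{3/2}$.
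\end{proof}

\subsection{Outline of the proof}

We choose a large subfamily of $\cI(B)$ in whose uniformly random member $G$
most pairs of neighborhoods are almost independent. The container $C$ consists
of the edges that appear in $G$ with probability at least $\eta$. If the edges
of a four-cycle of $C$ were almost independent, the cycle would appear in $G$
with positive probability. Every four-cycle therefore witnesses a correlation.
As correlations are scarce, $D(C)$ is sparse and $C$ has few light four-cycles.

Next we cut each neighborhood of $C$ into stars of $D(C)$, and split each
vertex into one copy for each star. After the removal of a few edges, every
member of $\cI(C)$ becomes a matching in the resulting graph, to which we apply
the following inequality of Yang~\cite{Y1}.

\begin{proposition}\label{prop:matching}
For a graph $F$ on any finite vertex set, let
$\Psi(F)=\frac12\sum_z\sqrt{d_F(z)}$. Then $M(F)\le2^{\Psi(F)}$.
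\end{proposition}

Finally, the centers of the stars at a vertex have almost disjoint
neighborhoods on average. This bounds $\Psi$ by $(\frac12+o(1))n^{3/2}$.

\section{Constructing the container}\label{sec:container}

The aim of this section is the following statement.

\begin{proposition}\label{prop:container}
Every graph $B$ with $\Delta(B)\le\Delta$ has a subgraph $C$ such that
$\Delta(D(C))\le n^{0.15}$, at most $n^{1.95}$ four-cycles of $C$ are light,
and $|\cI(B)|\le2^{O(\omega)}|\cI(C)|$.
\end{proposition}

\subsection{Decoupling the neighborhoods}

\begin{lemma}\label{lem:decouple}
Let $\Delta(B)\le\Delta$. There is a random graph $G\in\cI(B)$ with
$\HH(G)\ge\log|\cI(B)|-\eta n\Delta$ that has the following property. For every
function $Y$ of $G$, all but at most $L\,\HH(Y)$ vertices $v$ satisfy
\begin{equation}\label{eq:decouple}
 \PP(E\cap E')\ge\PP(E)\PP(E')-\eta^5
\end{equation}
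for all events $E$ determined by $Y$ and $E'$ determined by $N_G(v)$.
\end{lemma}

\begin{proof}
For a nonempty family $\cF\subseteq\cI(B)$ with uniformly random member $G$,
put
\[
 \Phi(\cF)=\HH(G)-\eta\sum_{v\in[n]}\HH(N_G(v)).
\]
Choose $\cF$ to maximize $\Phi$. A random subset of $N_B(v)$ has entropy at
most $\Delta$, so
$\HH(G)\ge\Phi(\cF)\ge\Phi(\cI(B))\ge\log|\cI(B)|-\eta n\Delta$.

Conditioned on a value of $Y$, the graph $G$ is uniform on a subfamily of
$\cF$, on which $\Phi$ is at most $\Phi(\cF)$. Averaging over the values of $Y$
gives
\[
 \HH(G\mid Y)-\eta\sum_v\HH(N_G(v)\mid Y)\le\HH(G)-\eta\sum_v\HH(N_G(v)).
\]
Since $\HH(G)-\HH(G\mid Y)=\HH(Y)$, this says that
$\eta\sum_v\II(N_G(v);Y)\le\HH(Y)$. Thus at most $\eta^{-11}\HH(Y)$ vertices
have $\II(N_G(v);Y)>\eta^{10}$, and the others satisfy~\eqref{eq:decouple}
by~\eqref{eq:pinsker}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:container}}

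Take $G$ from Lemma~\ref{lem:decouple}, and let
$C=\{e\in B:\PP(e\in G)\ge\eta\}$. For $e\in B\setminus C$, the indicator of
$e\in G$ has entropy $O(\eta\log n)$. By subadditivity,
\[
 \log|\cI(B)|\le\HH(G)+\eta n\Delta
 \le\HH(G\cap C)+O(\eta n\Delta\log n)\le\log|\cI(C)|+O(\omega).
\]

A \emph{cherry} is a path $xay$ of length two in $C$. Call it \emph{rare} if
$\PP(ax,ay\in G)<\eta^2/2$. We need three facts.
\begin{enumerate}
\item[(a)] \emph{Each vertex $x$ is an end of at most $L\Delta$ rare cherries.}
Fix one of the at most $\Delta$ edges $xa\in C$, and let $Y$ be the indicator
of $xa\in G$, so that $\HH(Y)\le1$. If $xay$ is a cherry and $y$
satisfies~\eqref{eq:decouple}, then
$\PP(ax,ay\in G)\ge\eta^2-\eta^5\ge\eta^2/2$. So at most $L$ vertices $y$ make
$xay$ rare.

\item[(b)] \emph{Any two vertices are the ends of at most $2\eta^{-2}$ cherries
that are not rare.} Indeed, $G$ contains at most one cherry with given ends.

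\item[(c)] \emph{For each vertex $a$, at most $L\Delta$ vertices $b$ are
opposite to $a$ in a four-cycle of $C$ with no rare cherry.} Let $Y=N_G(a)$, so
that $\HH(Y)\le\Delta$. For such a cycle $axbya$, the events $\{ax,ay\in G\}$
and $\{bx,by\in G\}$ are disjoint, and each has probability at least
$\eta^2/2$. As $\eta^4/4>\eta^5$, the vertex $b$ violates~\eqref{eq:decouple}.
\end{enumerate}

If $xy\in D(C)$, then by (b) at least $n^{0.4}/2$ rare cherries have ends $x$
and $y$. Hence (a) gives
$\Delta(D(C))\le2L\Delta/n^{0.4}=4n^{0.147}\le n^{0.15}$.

By (a) there are at most $nL\Delta$ rare cherries, and each lies in fewer than
$n^{0.4}$ light four-cycles. By (c) and (b), at most $nL\Delta(2\eta^{-2})^2$
four-cycles of $C$ have no rare cherry. The number of light four-cycles is
therefore at most $2n^{1.947}+8n^{1.563}\le n^{1.95}$.\qed

\section{Counting the \texorpdfstring{$C_4$}{C4}-free subgraphs of the container}
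\label{sec:counting}

Theorem~\ref{thm:sparse} is immediate from Proposition~\ref{prop:container}
and the next result.

\begin{proposition}\label{prop:count}
Suppose that $\Delta(C)\le\Delta$, that $\Delta(D(C))\le n^{0.15}$, and that $C$
has at most $n^{1.95}$ light four-cycles. Then
$\log|\cI(C)|\le\frac12n^{3/2}+O(n^{1.45})$.
\end{proposition}

Fix such a graph $C$, and abbreviate $D(C)$, $N_C$ and $d_C$ to $D$, $N$ and
$d$.

\subsection{A matching representation}

For each vertex $a$ we build a partition $\cP_a$ of $N(a)$. While some vertex
of $N(a)$ is unassigned, pick an unassigned $x\in N(a)$ with $d(x)$ largest.
Form a part with \emph{center} $x$, consisting of $x$ and all its unassigned
$D$-neighbors in $N(a)$. Let $X_a$ be the set of centers. Then $X_a$ is
independent in $D$, and $d(y)\le d(x)$ for every $y$ in the part with center
$x$.

Let $F$ be the graph whose vertices are the pairs $(a,P)$ with $P\in\cP_a$, in
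which $(a,P)$ is adjacent to $(b,Q)$ if $b\in P$ and $a\in Q$. Each edge $ab$
of $C$ corresponds to exactly one edge of $F$, and $(a,P)$ has degree $|P|$.

\begin{lemma}\label{lem:encode}
We have $\log|\cI(C)|\le\log M(F)+O(n^{1.3}\log n)$.
\end{lemma}

\begin{proof}
Two vertices of one part are at distance at most two in $D$, and at most
$n^{1.3}$ pairs of vertices are this close. In a graph $G\in\cI(C)$, each such
pair is joined by at most one path of length two. Delete one edge from each of
these paths. For every $a$ and $P\in\cP_a$, at most one edge from $a$ to $P$
survives, so the surviving edges form a matching in $F$. The graph $G$ is
determined by this matching and the set of at most $n^{1.3}$ deleted edges.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:count}}

We claim that
\begin{equation}\label{eq:paths}
 \sum_a\sum_{x\in X_a}d(x)=\sum_{(a,b)\in[n]^2}|X_a\cap N(b)|
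 \le n^2+O(n^{1.95}).
\end{equation}
The $O(n^{1.15})$ pairs with $a=b$ or $ab\in D$ contribute at most $\Delta$
each, and $O(n^{1.653})$ in total. For any other pair, put $j=|X_a\cap N(b)|$
and use $j\le1+\binom j2$. Since $X_a$ is independent in $D$, any two vertices
$x,y\in X_a\cap N(b)$ give a light four-cycle $axbya$. Each four-cycle arises
at most four times in this way, which proves~\eqref{eq:paths}.

If $P\in\cP_a$ has center $x$, then the AM--GM inequality and the choice of $x$
give
\[
 2\sqrt{|P|}\le\frac{d(x)}{\sqrt n}+\frac{\sqrt n\,|P|}{d(x)}
 \le\frac{d(x)}{\sqrt n}+\sqrt n\sum_{y\in P}\frac1{d(y)}.
\]
Sum this over all $a$ and all $P\in\cP_a$. By~\eqref{eq:paths} and the bound
$\sum_a\sum_{y\in N(a)}1/d(y)\le n$, we obtain
$4\Psi(F)\le2n^{3/2}+O(n^{1.45})$. Lemma~\ref{lem:encode} and
Proposition~\ref{prop:matching} finish the proof.\qed

\section{A degree bound for matchings}\label{sec:matching}

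It remains to prove Proposition~\ref{prop:matching}. The induction and the
first two cases below follow~\cite{Y1}; the main case is handled differently.

\begin{proof}[Proof of Proposition~\ref{prop:matching}]
We use induction on the number of edges. Put $\delta_j=\sqrt j-\sqrt{j-1}$ for
$j\ge1$. This sequence decreases, so when a vertex of degree at most $j$ loses
an edge, its term in $\Psi$ drops by at least $\delta_j/2$.

\medskip\noindent\textbf{Case 1: $\Delta(F)\le2$.}
Both $M$ and $2^\Psi$ are multiplicative over components and equal $1$ on an
isolated vertex. So we may assume that $F$ is a path or a cycle on $j\ge2$
vertices. Then $2^{\Psi(F)}$ is $2\beta^{j-2}$ or $\beta^j$ respectively, where
$\beta=2^{1/\sqrt2}>1.63$. The numbers of matchings are the Fibonacci numbers
$2,3,5,\dots$ for paths with $j=2,3,4,\dots$, and the Lucas numbers
$4,7,11,\dots$ for cycles with $j=3,4,5,\dots$. In both sequences each term is
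the sum of the previous two. Since $\beta+1<\beta^2$, it is enough to note that
$2\le2$, $3<2\beta$, $4<\beta^3$ and $7<\beta^4$.

\medskip\noindent\textbf{Case 2: $\Delta(F)=3$, and some vertex $v$ of degree
$2$ has two neighbors $u,w$ of degree $3$.}
In a graph with all degrees at most $3$, removing a vertex of degree $2$ lowers
$\Psi$ by at least $\sqrt2/2+\delta_3>1$. This applies to $v$ in $F$, and to
each of $u$ and $w$ in $F-v$. By induction,
\[
 M(F)=M(F-v)+M(F-v-u)+M(F-v-w)
 \le\bigl(\tfrac12+\tfrac14+\tfrac14\bigr)2^{\Psi(F)}.
\]

\medskip\noindent\textbf{Case 3: all other graphs.}
Let $u$ have degree $d=\Delta(F)\ge3$, and let $s$ be the largest degree of a
neighbor of $u$, attained at $v$. Let $\sigma$ be the sum of $\delta_{d_F(z)}$
over all edges $xz$ with $x\in\{u,v\}$ and $z\notin\{u,v\}$. Then
$\sigma\ge(d-1)\delta_s+(s-1)\delta_d$. We check that $\sigma>1.24$.
\begin{itemize}
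\item If $s=1$, then $\sigma\ge2\delta_1=2$.
\item If $s=2$, then $\sigma\ge3\delta_2>1.24$. This is clear for $d\ge4$. For
$d=3$, the second neighbor of $v$ has degree at most $2$, because Case~2 does
not apply.
\item If $s\ge3$, then
$\sigma\ge(d-1)\delta_d+(s-1)\delta_s\ge4\delta_3>1.24$. Here we use
$(d-s)(\delta_s-\delta_d)\ge0$ and the fact that
$(j-1)\delta_j=\sqrt{j-1}\big/\bigl(1+\sqrt{j/(j-1)}\bigr)$ increases for
$j\ge2$.
\end{itemize}
Thus $\gamma:=2^{-\sigma/2}<2^{-0.62}<0.651$. Let $g(t)=2^{\sqrt t}$. The
inequality $e^y\ge ey$ with $y=\sqrt t\,\ln2$ gives
$g'(t)\ge\frac e2(\ln2)^2>0.652$ for $t>0$. Hence $g(j-1)+\gamma\le g(j)$ for
every $j\ge1$.

Put $\Psi_0=\Psi(F)-\frac12(\sqrt d+\sqrt s)$. Then
$\Psi(F-uv)=\Psi_0+\frac12(\sqrt{d-1}+\sqrt{s-1})$ and
$\Psi(F-u-v)\le\Psi_0-\sigma/2$. By induction and the Cauchy--Schwarz
inequality,
\begin{align*}
 M(F)=M(F-uv)+M(F-u-v)
 &\le2^{\Psi_0}\Bigl(\sqrt{g(d-1)g(s-1)}+\gamma\Bigr)\\
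 &\le2^{\Psi_0}\sqrt{(g(d-1)+\gamma)(g(s-1)+\gamma)}\\
 &\le2^{\Psi_0}\sqrt{g(d)g(s)}=2^{\Psi(F)}.\qedhere
\end{align*}
\end{proof}

\section*{Declaration of AI use}
The proofs and the text of this paper were produced by an AI model. They have
not been independently checked.

\end{document}
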